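\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{examp}{Example}

\begin{document}

\title[The first Dirichlet eigenvalue and the isoperimetric deficit]
{The Antunes--Freitas conjecture and upper bounds for the first
Dirichlet eigenvalue of convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antunes and Freitas conjectured an upper bound for the first Dirichlet
eigenvalue of a simply connected planar domain, in terms of area and
perimeter, which is exact both for the disc and for the infinite strip.
We prove this bound for all convex domains and show that it fails for a
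simply connected one. In every dimension we lower the constant in the
inradius bound of Freitas and Krej\v{c}i\v{r}\'{\i}k, obtain a
dimension-free version with the optimal leading term, and disprove its
conjectured extension to non-convex domains.
\end{abstract}
\maketitle

\section{Introduction}

For a bounded domain $\Omega\subset\R^d$, $d\ge2$, we write
$\lambda_1(\Omega)$ for the lowest Dirichlet eigenvalue of the Laplacian,
and $|\Omega|$, $|\partial\Omega|$, $\rho_\Omega$ for the volume, perimeter
and inradius. The open ball of radius $r$ about the origin is $B_r$, and
$B$ is a ball with $|B|=|\Omega|$. By the Faber--Krahn and isoperimetric
inequalities, the ratios $\lambda_1(\Omega)/\lambda_1(B)$ and
$|\partial\Omega|/|\partial B|$ are both at least one. How large must the
second be when the first is given?

Freitas and Krej\v{c}i\v{r}\'{\i}k~\cite{FK} proved that convex domains satisfy
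\begin{equation}\label{FK2}
 \lambda_1(\Omega)\le\lambda_1(B_1)\,
 \frac{|\partial\Omega|}{d\,\rho_\Omega|\Omega|}\,,
\end{equation}
conjectured that convexity is not needed here, and deduced for convex
domains that
\begin{equation}\label{FK1}
 \frac{|\partial\Omega|}{|\partial B|}\ge
 \frac{\pi}{2\sqrt{\lambda_1(B_1)}}
 \sqrt{\frac{\lambda_1(\Omega)}{\lambda_1(B)}}\,.
\end{equation}
The best constant in~\eqref{FK1} is $2\sqrt{\lambda_1(B_1)}/(\pi d)$. This
is a restatement of P\'olya's bound
\begin{equation}\label{Polya}
 \lambda_1(\Omega)\le\frac{\pi^2}{4}\frac{|\partial\Omega|^2}{|\Omega|^2}\,,
\end{equation}
which holds for simply connected planar domains~\cite{Po} and for convex
domains in any dimension~\cite{JS,Bra}. Remainder terms were found
in~\cite{AGS}, and~\cite{CLS,DP} contain recent extensions.
However,~\eqref{Polya} is not exact for the ball. A bound which is exact
for the disc is that of Payne and Weinberger~\cite{PW}: if $j=j_{0,1}$ is
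the first positive zero of $J_0$, simply connected planar domains satisfy
\begin{equation}\label{AF}
 \lambda_1(\Omega)\le\frac{\pi j^2}{|\Omega|}
 +C\,\frac{|\partial\Omega|^2-4\pi|\Omega|}{|\Omega|^2}
\end{equation}
with $C=\frac14j^2(J_1(j)^{-2}-1)\approx3.92$. See~\cite{BNT} for a
counterpart in higher dimensions, \cite{Ni} for small perturbations of the
ball, and~\cite{FL} for the joint range of area, perimeter and eigenvalue.
On numerical evidence, Antunes and Freitas~\cite{AF} conjectured
that~\eqref{AF} holds with $C=\pi^2/4\approx2.47$ (see also
\cite[Sec.~5]{FK}). Long rectangles show that no smaller value is possible.

Our main theorem proves this conjecture for convex domains. It gives a
planar form of~\eqref{FK1} which has the optimal rate of growth and also
contains the isoperimetric inequality.

\begin{Theorem}\label{Thm.plane}
Every bounded convex domain $\Omega\subset\R^2$ satisfies~\eqref{AF} with
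$C=\pi^2/4$. Equivalently,
\[
 \frac{|\partial\Omega|}{|\partial B|}\ \ge\
 \sqrt{1+\frac{j^2}{\pi^2}
 \left(\frac{\lambda_1(\Omega)}{\lambda_1(B)}-1\right)}\,.
\]
Equality holds if and only if $\Omega$ is a disc.
\end{Theorem}

In arbitrary dimension we improve~\eqref{FK2}. For $\mu,\sigma\in(0,1]$ let
$v(r):=\min\{r,\sigma+\mu(r-\sigma)\}$, and set
\begin{equation}\label{Lambda}
 \Lambda_d(\mu):=\inf_{0<\sigma\le1}\ \inf_{\psi(1)=0}\
 \frac{\int_0^1\psi'^2\,v^{d-1}\,dr}{\int_0^1\psi^2\,v^{d-1}v'\,dr}\,.
\end{equation}

\begin{Theorem}\label{Thm.inradius}
If $\Omega\subset\R^d$ is a bounded convex domain, then
$\mu:=\rho_\Omega|\partial\Omega|/(d|\Omega|)\le1$ and
\[
 \lambda_1(\Omega)\le\Lambda_d(\mu)\,
 \frac{|\partial\Omega|}{d\,\rho_\Omega|\Omega|}\,.
\]
Moreover, $\Lambda_d(1)=\lambda_1(B_1)$ and $\Lambda_d(\mu)<\lambda_1(B_1)$
for all $\mu<1$.
\end{Theorem}

In high dimensions the gain can be made explicit. Let
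$\Ch(\Omega):=\inf_{E\subset\Omega}|\partial E|/|E|$ be the Cheeger
constant, so that $\Ch(\Omega)\le|\partial\Omega|/|\Omega|$.

\begin{Theorem}\label{Thm.free}
If $\Omega\subset\R^d$ is a bounded convex domain, then
\[
 \lambda_1(\Omega)^{1/3}\le\left(\frac{\Ch(\Omega)}{2}\right)^{2/3}
 +\left(\frac{\pi}{\rho_\Omega}\right)^{2/3}.
\]
\end{Theorem}

By Cheeger's inequality, the first term on the right is also a lower bound
for $\lambda_1(\Omega)^{1/3}$. Finally, neither of the two conjectures above
holds in the generality in which it was proposed.

\begin{Theorem}\label{Thm.counter}
\emph{(i)} Inequality~\eqref{AF} with $C=\pi^2/4$ fails for some bounded
simply connected Lipschitz domain in $\R^2$.
\emph{(ii)} For each $d\ge2$, inequality~\eqref{FK2} fails for some bounded
strictly star-shaped domain in $\R^d$.
\end{Theorem}

Section~\ref{Sec.rounded} gives two bounds for rounded planar domains, from
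which Theorem~\ref{Thm.plane} is derived in Section~\ref{Sec.plane}.
Theorems~\ref{Thm.inradius} and~\ref{Thm.free} are proved in
Section~\ref{Sec.high}, and Section~\ref{Sec.appl} draws consequences for the
Cheeger constant. The last section contains the questions that remain open
and the examples proving Theorem~\ref{Thm.counter}.

\section{Two upper bounds for rounded planar domains}\label{Sec.rounded}

Let $\Omega\subset\R^2$ be a bounded convex domain. We regard its support
function $h$ as a function of the normal angle $\theta$, and write
$\av{\cdot}$ for the mean over $\theta\in[0,2\pi]$. Let $dS$ be the image of
arc length under the Gauss map. Then (see~\cite{Sch})
\[
 p:=\frac{|\partial\Omega|}{2\pi}=\av h=\frac1{2\pi}\int dS,\qquad
 a:=\frac{|\Omega|}{\pi}=\av{h^2-h'^2}=\frac1{2\pi}\int h\,dS .
\]
Put $D:=\sqrt{p^2-a}$ and $\varepsilon:=D/p\in[0,1)$; these vanish only for
discs. Whenever $0\in\Omega$, the bound of P\'olya and Szeg\H{o}
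(\cite[Sec.~5.6]{PS}, \cite[Thm.~3]{FK}) reads
\begin{equation}\label{PS}
 \lambda_1(\Omega)\le\frac{j^2}{a}\cdot\frac1{2\pi}\int\frac{dS}{h}\,.
\end{equation}

We place the origin at the centre of Bonnesen's minimal annulus. The first
assertion of the next lemma is his~\cite{Bo}. The second comes from the
Blaschke--Santal\'o inequality, which we need about this same point for all
outer parallel sets at once.

\begin{Lemma}\label{Lem.centre}
If $\Omega$ is not a disc, the origin can be chosen so that
\[
 p-D\le h\le p+D\qquad\text{and}\qquad
 \av{h^{-1}}\le D^{-1}\operatorname{artanh}\varepsilon .
\]
\end{Lemma}

\begin{proof}
Moving the origin adds an arbitrary combination of $\cos\theta$ and
$\sin\theta$ to $h$. Choose it so that $M-m$ is least, where $M:=\max h$ and
$m:=\min h$. By Chebyshev's alternation theorem for trigonometric
polynomials of degree one, $h$ takes the values $M,m,M,m$ at four points in
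cyclic order. Hence, for every continuous $\phi\ge0$ on $[m,M]$,
\begin{equation}\label{cross}
 \av{h'^2}+\av{\phi(h)^2}\ge2\av{|h'|\phi(h)}
 \ge\frac4\pi\int_m^M\phi(u)\,du .
\end{equation}
For each of the three choices of $\phi$ below, the right-hand side equals
$(M-m)^2$. Note also that $\av{(h+t)^2-h'^2}=(p+t)^2-D^2$ for all $t\in\R$.

With $\phi(u)^2=(M-m)^2-(u-m)^2$, inequality~\eqref{cross} becomes
$(p-m)^2\le D^2$. With $\phi(u)^2=(M-m)^2-(u-M)^2$ it becomes
$(p-M)^2\le D^2$. This proves the first assertion, and in particular $m>0$.

Now fix $t\ge0$, set $X:=(M+t)(m+t)$, and take
\[
 \phi(u)^2=\frac{\big((M+t)^2-(u+t)^2\big)\big((u+t)^2-(m+t)^2\big)}{(u+t)^2}.
\]
Then~\eqref{cross} gives $X^2\av{(h+t)^{-2}}\le2X-N$, where
$N:=(p+t)^2-D^2>0$. As $2X-N\le X^2/N$, we obtain
$\av{(h+t)^{-2}}\le1/N$. Integrating over $t\in(0,\infty)$ proves the second
assertion.
\end{proof}

The first bound is effective when $\Omega$ is not too elongated.

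\begin{Proposition}\label{Prop.near}
If $\Omega=K+B_1$ with $K\subset\R^2$ compact and convex, then
\[
 \lambda_1(\Omega)\le\frac{j^2}{a}\left[1+\frac{D^2}{a}
 \left(2-\frac1p\Big(\frac23+\frac{2}{15}\,\varepsilon^2\Big)\right)\right].
\]
\end{Proposition}

\begin{proof}
Discs give equality. Otherwise choose the origin as in
Lemma~\ref{Lem.centre}, so that
\[
 \frac{2p-h}{a}-\frac1h=\frac{D^2-(h-p)^2}{ah}\ge0 .
\]
(Bonnesen's inequality is used in a similar way in~\cite{BLYZ}.) Since
$\Omega=K+B_1$, we have $dS\ge d\theta$. Therefore
\begin{align*}
 1+\frac{2D^2}{a}-\frac1{2\pi}\int\frac{dS}{h}
 &=\frac1{2\pi}\int\Big(\frac{2p-h}{a}-\frac1h\Big)dS
 \ \ge\ \frac pa-\av{h^{-1}}\\
 &\ge\frac pa\Big(1-(1-\varepsilon^2)
 \frac{\operatorname{artanh}\varepsilon}{\varepsilon}\Big)
 =\frac pa\sum_{n\ge1}\frac{2\varepsilon^{2n}}{4n^2-1}\,.
\end{align*}
Keep the first two terms of the series and apply~\eqref{PS}.
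\end{proof}

For elongated domains we use parallel coordinates, as in~\cite{Po,PW}, but
let the test function decay towards the ends of the domain.

\begin{Proposition}\label{Prop.far}
Let $K\subset\R^2$ be a convex body of diameter $2c$. Let
$k,\kappa\in(0,\pi/2)$ with $\kappa\le kc$, and put
$\gamma:=\frac12-\frac{\sin2\kappa}{4\kappa}$. If
\[
 Q:=\frac{2\kappa^2\gamma}{c}+\pi\cos^2\kappa
 +\frac12\Big(\frac{\pi^2}{4}-k^2\Big)\big(|\partial K|-4\gamma c\big)
 -(1-\gamma)\Big(k^2-\frac{\kappa^2}{c^2}\Big)|K|
\]
is negative, then $\lambda_1(K+B_1)<k^2$.
\end{Proposition}

\begin{proof}
Let $(\pm c,0)$ be the ends of a diameter. By approximation from inside, we
may assume that $K$ is a polygon. Let $w(\xi)$ be the length of
$K\cap\{x_1=\xi\}$. This function is concave and piecewise linear on
$[-c,c]$, with $w(\pm c)=0$. For $x\in K+B_1$ let $t:=\dist(x,K)$, and let
$\xi$ be the first coordinate of the point of $K$ nearest to $x$. Define
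\[
 f(x):=\chi(\xi)\varphi(t),\qquad \chi(\xi):=\cos\frac{\kappa\xi}{c},\qquad
 \varphi(t):=\frac{\sin k(1-t)}{\sin k}\,.
\]
Then $f$ is Lipschitz and vanishes on the boundary of $K+B_1$. It suffices
to show that $\int(|\nabla f|^2-k^2f^2)\le Q$.

The mean of $1-\chi^2$ over $[-c,c]$ is $\gamma$, and
$\int_{-c}^c\chi'^2=2\kappa^2\gamma/c$. Furthermore,
\[
 \int_0^1\varphi^2\le\frac12,\qquad
 \int_0^1(\varphi'^2-k^2\varphi^2)\le\frac12\Big(\frac{\pi^2}4-k^2\Big),\qquad
 \int_0^1(\varphi'^2-k^2\varphi^2)\,t\,dt=\frac12 .
\]
The first relation is equivalent to $k\le\tan k$. The second holds because
$\varphi$ minimizes this integral among functions with the same boundary
values, one of which is $\cos(\pi t/2)$. The third follows from
$\varphi'^2-k^2\varphi^2=(\varphi\varphi')'$.

The set $K+B_1$ consists of $K$, a rectangle on each side, and a circular
sector at each vertex. We estimate their contributions in turn. That of $K$
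is
\begin{equation}\label{core}
 \int_{-c}^c w\,(\chi'^2-k^2\chi^2)\,d\xi .
\end{equation}
Along $\partial K$ the variable $\xi$ covers $[-c,c]$ twice, and
$|d\xi|\le ds$, where $s$ is arc length. Hence
$\int_{\partial K}(\partial_s\chi)^2ds\le2\int_{-c}^c\chi'^2$ and
$\int_{\partial K}(1-\chi^2)\,ds\ge4\gamma c$. So the rectangles contribute
at most the sum of the first and third terms of $Q$.

A vertex with abscissa $\xi_i$ and exterior angle $\alpha_i$ contributes
$\frac12\alpha_i\chi(\xi_i)^2$. If $|\xi_i|<c$, then $\alpha_i$ is at most
the size of the jump in the slope of $\partial K$ at that vertex. These
jumps make up the measure $-w''$ on $(-c,c)$. Since $\sum\alpha_i=2\pi$ and
$\chi^2\ge\chi(\pm c)^2=\cos^2\kappa$, the sectors contribute at most
\begin{equation}\label{sectors}
 \pi\cos^2\kappa-\frac12\int_{(-c,c)}(\chi^2-\cos^2\kappa)\,w''
 =\pi\cos^2\kappa-\int_{-c}^c w\,(\chi'^2+\chi\chi'')\,d\xi .
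\end{equation}
The sum of~\eqref{core} and~\eqref{sectors} is
$\pi\cos^2\kappa-(k^2-\kappa^2/c^2)\int w\chi^2$. Both $w(\xi)+w(-\xi)$ and
$\chi^2$ are non-increasing on $[0,c]$, so Chebyshev's integral inequality
gives $\int w\chi^2\ge(1-\gamma)|K|$. This yields the other two terms of $Q$.
\end{proof}

\section{Proof of Theorem~\ref{Thm.plane}}\label{Sec.plane}

Recall that $j^2=5.783185\ldots$ and set $b:=1-j^2/\pi^2=0.414040\ldots$.
For $C=\pi^2/4$, the right-hand side of~\eqref{AF} is
\[
 G(\Omega):=\frac{j^2}{a}+\frac{\pi^2D^2}{a^2}
 =\pi^2\Big(\frac{p^2}{a^2}-\frac ba\Big).
\]
Call $\Omega$ \emph{reduced} if $\Omega=K+B_1$ with $K$ compact and convex,
and $a=2p^2/(p+b)$. For a reduced domain, Steiner's formulae and
substitution give
\begin{equation}\label{reduced}
 |\partial K|=2\pi(p-1),\quad
 |K|=\pi\Big(1-2b+\frac{2b^2}{p+b}\Big),\quad
 G(\Omega)=\frac{\pi^2}{4}\Big(1-\frac{b^2}{p^2}\Big).
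\end{equation}
We pass to a reduced domain by rounding corners, as in the construction of
planar Cheeger sets~\cite{KL}, but with a different radius.

\begin{Lemma}\label{Lem.reduce}
Every bounded convex domain $\Omega\subset\R^2$ contains a dilate $\Omega'$
of a reduced domain such that $G(\Omega')\le G(\Omega)$.
\end{Lemma}

\begin{proof}
The convex sets
$K_s:=\{x\in\overline\Omega:\dist(x,\partial\Omega)\ge s\}$ depend
continuously on $s\in[0,\rho_\Omega]$. Let $p_s,a_s$ be the values of $p,a$
for $\Omega_s:=K_s+B_s\subset\Omega$. The quantity $a_s(p_s+bs)-2sp_s^2$ is
positive for small $s$. At $s=\rho_\Omega$ we have $|K_s|=0$, hence
$a_s=2sp_s-s^2$, and the quantity equals $-s^2((1-2b)p_s+bs)<0$. It
therefore vanishes at some $s$, and after a dilation we may assume that
$s=1$. Then $\Omega':=\Omega_1$ is reduced.

Perimeter is monotone on convex sets, so
$|\partial K_t|+2\pi t=|\partial\Omega_t|\le|\partial\Omega|$. Thus
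$|\Omega|-|K_1|=\int_0^1|\partial K_t|\,dt\le|\partial\Omega|-\pi$, that is,
\[
 2p-a\ \ge\ 1-|K_1|/\pi=2p_1-a_1=ba_1/p_1=:e>0 .
\]
Consequently
\[
 \frac{G(\Omega)}{\pi^2}\ge\Big(\frac12+\frac{e}{2a}\Big)^2-\frac ba\,.
\]
The right-hand side is a convex quadratic in $1/a$. At $1/a_1$ its
derivative is $ep_1/a_1-b=0$ and its value is $G(\Omega')/\pi^2$.
\end{proof}

We claim that $\lambda_1<G$ for every reduced domain other than a disc. The
theorem follows from this claim. Indeed, $\lambda_1$ and $G$ scale alike and
agree on discs, so
$\lambda_1(\Omega)\le\lambda_1(\Omega')\le G(\Omega')\le G(\Omega)$. If
equality holds throughout, then $\Omega'$ is a disc, and $\Omega=\Omega'$ by
strict domain monotonicity.

So let $\Omega=K+B_1$ be reduced, with $D>0$.

\smallskip
\emph{Case $p\le2.4$.} Here $\varepsilon^2=1-2/(p+b)$, and in particular
$p+b>2$. By Proposition~\ref{Prop.near}, it is enough to check that
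\[
 \frac23+\frac2{15}\Big(1-\frac{2}{p+b}\Big)>\Big(2-\frac{\pi^2}{j^2}\Big)p .
\]
As functions of $p$, the left-hand side has derivative at most $1/15$ and
the right-hand side has derivative $0.29339\ldots$. At $p=2.4$ the two sides
are $0.7052\ldots$ and $0.7041\ldots$. So the inequality holds in the whole
range.

\smallskip
\emph{Case $p\ge2.4$.} Put $z:=p-1\ge1.4$. By~\eqref{reduced},
\[
 |\partial K|=2\pi z,\qquad 0.54+\frac{1.07}{z+1.42}<|K|<0.93 .
\]
Let $2c$ be the diameter of $K$, and $H$ its width in the direction
perpendicular to a diameter. Then $K$ lies in a $2c\times H$ rectangle and
has area at least $cH$. Hence $2\pi z\le4c+1.86/c$. Also $c\ge z$, because
$|\partial K|\le2\pi c$. The function $4t+1.86/t$ increases for $t\ge1$, and
at $t=1.4z$ it is less than $2\pi z$, since $1.4(2\pi-5.6)z^2>1.87$. It
follows that $c\ge1.4z\ge1.96$.

Apply Proposition~\ref{Prop.far} with $k^2=G(\Omega)>2.393$ and
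$\kappa=6/5$, so that $\gamma=0.35927\ldots$. We have
\[
 \frac{2\kappa^2\gamma}{c}<\frac{0.74}{z},\qquad
 \pi\cos^2\kappa<0.413,\qquad
 (1-\gamma)\Big(k^2-\frac{\kappa^2}{c^2}\Big)>1.29,
\]
\[
 \frac12\Big(\frac{\pi^2}4-k^2\Big)\big(|\partial K|-4\gamma c\big)
 \le\frac{\pi^2b^2(2\pi-5.6\gamma)\,z}{8(1+z)^2}<\frac{0.91\,z}{(1+z)^2}\,.
\]
Therefore
\[
 zQ<0.74-0.28\,z+\frac{0.91\,z^2}{(1+z)^2}-\frac{1.38\,z}{z+1.42}\,.
\]
The right-hand side decreases for $z\ge1$, where the derivative of
$z^2/(1+z)^2$ is at most $1/4$. At $z=1.4$ it is less than $-0.02$. Thus
$Q<0$ and $\lambda_1(\Omega)<G(\Omega)$, which proves the claim. \qed

\section{Proofs of Theorems~\ref{Thm.inradius} and~\ref{Thm.free}}
\label{Sec.high}

We normalize so that $\rho_\Omega=1$ and $B_1\subset\Omega$. By convexity,
\begin{equation}\label{room}
 \sigma\Omega+B_{1-\sigma}\subset\Omega\qquad(0<\sigma<1).
\end{equation}
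Shrinking $\Omega$ thus makes room for outer parallel sets. Their growth
controls the eigenvalue, in the manner of Cheng~\cite{Che} and
Brooks~\cite{Bro}.

For a bounded convex domain $E$, put $V(t):=|E+B_t|$ and
$S(t):=|\partial(E+B_t)|=V'(t)$. By the general Brunn--Minkowski theorem
\cite[Sec.~7.4]{Sch}, both $V^{1/d}$ and $S^{1/(d-1)}$ are concave on
$[0,\infty)$. Concavity of the former gives
\begin{equation}\label{Mink}
 \frac{S'(0)}{S(0)}\le\frac{d-1}{d}\,\frac{|\partial E|}{|E|}\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm.inradius}]
With $N$ the outer unit normal, $h:=x\cdot N\ge1$ almost everywhere on
$\partial\Omega$, and $\int_{\partial\Omega}h=d|\Omega|$. Hence $\mu\le1$.

Fix $\sigma$, and let $\Lambda$ be the inner infimum in~\eqref{Lambda}. It is
attained at a function $\psi\ge0$ of class $C^1[0,1]$ which solves
$(v^{d-1}\psi')'=-\Lambda v^{d-1}v'\psi$. In particular $\psi'\le0$. Define
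\[
 r(x):=\begin{cases}
 \inf\{t>0:x\in t\Omega\}, & x\in\sigma\Omega,\\
 \min\{1,\sigma+\dist(x,\sigma\Omega)\}, & x\notin\sigma\Omega .
 \end{cases}
\]
By~\eqref{room}, $f:=\psi\circ r\in H^1_0(\Omega)$. In $\sigma\Omega$ we use
the coordinates $(y,r)\mapsto ry$, $y\in\partial\Omega$, of
\cite[Sec.~3]{FK}. There the volume element is $h\,r^{d-1}dy\,dr$ and
$|\nabla r|=1/h$. Since $\int_{\partial\Omega}h^{-1}\le|\partial\Omega|$ and
$\mu d|\Omega|=|\partial\Omega|$,
\[
 \int_{\sigma\Omega}(|\nabla f|^2-\mu\Lambda f^2)
 \le|\partial\Omega|\int_0^\sigma(\psi'^2-\Lambda\psi^2)\,r^{d-1}dr .
\]

Outside $\sigma\Omega$, take $E=\sigma\Omega$ and
$g(r):=(S(r-\sigma)/|\partial\Omega|)^{1/(d-1)}$. Then $g$ is concave,
$g(\sigma)=\sigma$, and $g'(\sigma)\le\mu$ by~\eqref{Mink}. For $r\ge\sigma$
the function $g'v-\mu g$ has derivative $g''v\le0$ and is non-positive at
$\sigma$, so $g/v$ is non-increasing. Put $\eta:=(g/v)^{d-1}$ on
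$[\sigma,1]$ and $\eta:=1$ on $[0,\sigma]$. The coarea formula now gives
\[
 \frac{1}{|\partial\Omega|}\int_\Omega(|\nabla f|^2-\mu\Lambda f^2)
 \le\int_0^1\eta\,(v^{d-1}\psi\psi')'\,dr
 =-\int_0^1\eta'\,v^{d-1}\psi\psi'\,dr\le0 .
\]
Thus $\lambda_1(\Omega)\le\mu\Lambda$ for every $\sigma$, which is the stated
bound.

If $\mu=1$, then $v(r)=r$ and $\Lambda=\lambda_1(B_1)$. If $\mu<1$, insert
in~\eqref{Lambda} the radial first eigenfunction $\psi$ of $B_1$, with
$\sigma=1-\tau$. Compared with $\sigma=1$, the numerator drops by
$\frac12(d-1)(1-\mu)\psi'(1)^2\tau^2+O(\tau^3)$, whereas the denominator
changes by $O(\tau^3)$. Hence $\Lambda_d(\mu)<\lambda_1(B_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.free}]
The infimum defining $\Ch(\Omega)$ is attained at a convex set
$E_0\subset\Omega$~\cite{AC}. Take $E=\sigma E_0$ with $0<\sigma<1$. Since
$S$ is increasing and log-concave, \eqref{Mink} gives
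$0\le S'/S\le\Ch(\Omega)/\sigma$, and so
\[
 \frac{(\sqrt S)''}{\sqrt S}=\frac12(\log S)''+\frac14\Big(\frac{S'}{S}\Big)^2
 \le\frac{\Ch(\Omega)^2}{4\sigma^2}\,.
\]
Let $t:=\dist(x,E)$ and $u(t):=\sin(\pi t/(1-\sigma))$. Define
$f:=u(t)/\sqrt{S(t)}$ where $0<t<1-\sigma$, and $f:=0$ elsewhere.
By~\eqref{room}, $f\in H_0^1(\Omega)$. The coarea formula and an integration
by parts give
\[
 \lambda_1(\Omega)\le
 \frac{\int_0^{1-\sigma}\big(u'^2+u^2(\sqrt S)''/\sqrt S\big)\,dt}
 {\int_0^{1-\sigma}u^2\,dt}
 \le\frac{\pi^2}{(1-\sigma)^2}+\frac{\Ch(\Omega)^2}{4\sigma^2}\,.
\]
The minimum of the right-hand side over $\sigma$ is
$\big(\pi^{2/3}+(\Ch(\Omega)/2)^{2/3}\big)^3$.
\end{proof}

\begin{Remark}
The same computation, with $v^{d-1}$ in place of $S$, gives
$\mu\Lambda_d(\mu)\le(\pi^{2/3}+(d\mu/2)^{2/3})^3$. Since
$\lambda_1(B_1)\sim d^2/4$, the bound of Theorem~\ref{Thm.inradius} is at most
$\mu+o(1)$ times that of~\eqref{FK2} as $d\to\infty$ with $\mu$ fixed.
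\end{Remark}

\section{Applications}\label{Sec.appl}

\subsection{The reverse Cheeger inequality in the plane}
Parini~\cite{Pa} and Brasco~\cite{Bra} showed that convex domains satisfy
$\lambda_1<\frac{\pi^2}{4}\Ch^2$. Applying Theorem~\ref{Thm.plane} to the
convex Cheeger set $E_0\subset\Omega$ adds a remainder term to this
inequality, with equality for discs.

\begin{Proposition}
Every bounded convex domain $\Omega\subset\R^2$ satisfies
\[
 \lambda_1(\Omega)\le\frac{\pi^2}{4}\,\Ch(\Omega)^2
 -\frac{\pi(\pi^2-j^2)}{|\Omega|}\,.
\]
\end{Proposition}

\subsection{Cheeger's inequality in high dimensions}
Theorem~\ref{Thm.free} and Cheeger's inequality together say that, for convex
$\Omega$,
\[
 1\le\frac{4\lambda_1(\Omega)}{\Ch(\Omega)^2}
 \le\bigg(1+\Big(\frac{2\pi}{\rho_\Omega\Ch(\Omega)}\Big)^{2/3}\bigg)^3 .
\]
This improves on the reverse Cheeger inequality once
$\rho_\Omega\Ch(\Omega)\ge6$. Cheeger's inequality is known to be
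asymptotically sharp for balls of large dimension~\cite{Ft}. We see that the
same is true along every sequence of convex domains with
$\rho_\Omega\Ch(\Omega)\to\infty$. For example, the unit cube has
$\lambda_1=\pi^2d$ and inradius $1/2$, so for $d\ge4$
\[
 2\pi\sqrt d\,\big(1-(4/d)^{1/3}\big)^{3/2}\le\Ch\big((0,1)^d\big)
 \le2\pi\sqrt d .
\]

\section{Discussion of the bounds and counterexamples}

The expansion $j_{\nu,1}=\nu+(1.855\ldots)\nu^{1/3}+o(1)$ shows that
$\lambda_1(B_1)^{1/3}-(d/2)^{2/3}\to1.23\ldots$ as $d\to\infty$. So if the
constants in Theorem~\ref{Thm.free} are to be independent of $d$, the factor
$1/2$ is optimal, and $\pi^{2/3}=2.14\ldots$ cannot be replaced by a number
below $1.23$.

Two natural statements remain unproved. The first is the analogue of
Theorem~\ref{Thm.plane} for convex domains with $d\ge3$, namely
$\lambda_1(\Omega)-\lambda_1(B)\le
\frac{\pi^2}{4}(|\partial\Omega|^2-|\partial B|^2)/|\Omega|^2$. Our argument
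does not reach it, as Lemma~\ref{Lem.centre} is planar. The second is the
bound $\rho_\Omega^2\lambda_1(\Omega)\le j_{n/2-1,1}^2$ with
$n=\rho_\Omega|\partial\Omega|/|\Omega|$, which would be exact for all
infinite cylinders over balls. Theorem~\ref{Thm.free} gives it only up to an
error $O(n^{4/3})$.

We now prove Theorem~\ref{Thm.counter}.

\begin{examp}[A strip with enlarged ends]
Let $R:=7/6$ and $L\ge100$. Consider
$\Omega:=\{(x,y):|x|<L+\frac32+R,\ |y|<w(x)\}$, where, with $s:=|x|-L$,
\[
 w:=\begin{cases}
 1, & s\le0,\\
 1+s/9, & 0\le s\le\frac32,\\
 \sqrt{R^2-(s-\frac32)^2}, & \frac32\le s<\frac32+R .
 \end{cases}
\]
Then
\[
 e:=|\partial\Omega|-|\Omega|
 =\frac{35\pi}{36}+\frac{2\sqrt{82}}{3}-\frac{13}{2}=2.5912\ldots,
\]
while $2\pi b=2.6014\ldots$. Since $|\Omega|>400$,
\[
 G(\Omega)=\frac{\pi^2}{4}\Big(1-\frac{2(2\pi b-e)}{|\Omega|}
 +\frac{e^2}{|\Omega|^2}\Big)<\frac{\pi^2}{4}\,.
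\]
Part~(i) will follow once we show that $\lambda_1(\Omega)\ge\pi^2/4$.

We use a one-dimensional comparison in the spirit of Hersch~\cite{He}. Put
$U:=\frac{\pi^2}{4}(1-w^{-2})$. Suppose that a locally bounded function
$\psi(x)$ satisfies $\psi'\ge U+\psi^2$ in the sense of distributions. For
$f\in C_0^\infty(\Omega)$, the Poincar\'e inequality on vertical segments
then gives
\[
 \int_\Omega\Big(|\nabla f|^2-\frac{\pi^2}4f^2\Big)
 \ge\int_\Omega(f_x^2-Uf^2)\ge\int_\Omega(f_x+\psi f)^2\ge0 .
\]
We construct an odd $\psi$ whose jumps are all upward. For $0\le x\le L$ take
$\psi:=0$. For $0\le s<\frac32$ take
\[
 \psi:=s^2q(s),\qquad q(s):=\frac{\pi^2}{4(9+s)}+0.018\,s^3 .
\]
The function $q$ is convex and is less than $0.296$ at both ends of the
interval. Hence $\psi'-U=0.09\,s^4\ge\psi^2$, and the limit of $\psi$ at
$s=\frac32$ is less than $\frac23$.

For $s\ge\frac32$ put $u:=1-(s-\frac32)/R\in(0,1]$ and $\psi:=-\chi_x/\chi$,
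where $\chi:=ug(u)$ and $g(u):=1+\frac12u-\frac38u^2$. At $s=\frac32$ we have
$\psi=\frac23$, so the jump there is upward. Since $w^2=R^2u(2-u)$, the
inequality $\psi'\ge U+\psi^2$ amounts to
\begin{equation}\label{cap}
 1-\frac94u\le\frac{\pi^2}{4}\,g(u)\,m(u),\qquad
 m(u):=\frac1{2-u}-\frac{49}{36}u .
\end{equation}
On $[0,1]$ we have $1\le g\le\frac76$, so $2\le\frac{\pi^2}{4}g\le2.88$. The
function $m$ is convex, and its tangents at $0$ and $\frac23$ give
$m\ge\frac12-\frac{10}9u$ and $m\ge\frac38-\frac45u$. Where $m\ge0$, the
right-hand side of~\eqref{cap} is thus at least $2m\ge1-\frac{20}{9}u$. Where
$m<0$, it is at least $2.88\,m\ge1.08-2.304\,u$. In both cases~\eqref{cap}
holds.
\end{examp}

\begin{examp}[A ball attached to a slab]
Let $T:=(-L,L)^{d-1}\times(-2,0)$. Let $A$ be the ball of radius
$R:=\frac2\pi\sqrt{\lambda_1(B_1)}$ centred at $Re_d$, where $e_d$ is the last
coordinate vector. Both sets have first eigenvalue at least $\pi^2/4$, and
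their closures meet only at the origin. For small $\delta>0$, the domain
$\Omega_\delta:=(T+\delta e_d)\cup(A-\delta e_d)$ is a union of two convex sets
containing $B_\delta$, so it is strictly star-shaped.

As $\delta\to0$, a subsequence of the normalized first eigenfunctions
converges weakly in $H^1(\R^d)$ and strongly in $L^2(\R^d)$. The limit
vanishes almost everywhere outside $T\cup A$, so its restrictions belong to
$H_0^1(T)$ and $H_0^1(A)$. Hence
$\liminf_{\delta\to0}\lambda_1(\Omega_\delta)\ge\pi^2/4$. Moreover,
$\rho_{\Omega_\delta}\ge R$, and $|\partial\Omega_\delta|/|\Omega_\delta|$ is at
most $(|\partial T|+|\partial A|)/|T|$, which tends to $1$ as $L\to\infty$.
Therefore
\[
 \sup_{L,\delta}\
 \frac{\lambda_1(\Omega_\delta)\,\rho_{\Omega_\delta}|\Omega_\delta|}
 {|\partial\Omega_\delta|}
 \ \ge\ \frac\pi2\sqrt{\lambda_1(B_1)}\ >\ \frac{\lambda_1(B_1)}{d}\,.
\]
The last step uses $\lambda_1(B_1)<\pi^2d^2/4$, which follows by comparing
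$B_1$ with an inscribed cube. This proves part~(ii).

For simply connected planar domains, the geometric mean of~\eqref{Polya} and
$\lambda_1(\Omega)\le j^2/\rho_\Omega^2$ shows that the same quotient never
exceeds $\pi j/2$. In that class, the optimal replacement for the constant
$j^2/2$ of~\eqref{FK2} is therefore $\pi j/2$.
\end{examp}

\end{document}
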